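\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\w}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\G}{\mathfrak g}
\newcommand{\DG}{\widetilde{\mathfrak g}}
\newcommand{\SG}{\overline{\mathfrak g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\hf}{\frac12}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Str}{\mathrm{Str}}

\begin{document}

\title[Super KZ equations without super duality]
{Solutions of super Knizhnik-Zamolodchikov equations without super duality}
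\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao and Lam that identifies the singular
solutions of the super KZ equations for a Lie superalgebra of infinite rank and of
type $\mf{a,b,c,d}$ with those of the KZ equations for the corresponding Lie algebra.
Neither super duality nor complete reducibility is used. The bijection is a product of
odd root vectors indexed by the boxes of a Young diagram. It is inverted by the
relations of $\gl(1|1)$, and the constants that appear are the hook lengths. The finite
rank and trigonometric versions of the theorem are deduced as well.
\end{abstract}

\maketitle

\section{Introduction}

The Knizhnik-Zamolodchikov (KZ) equations arose in \cite{KZ} as differential equations
for correlation functions in conformal field theory. Given a Lie algebra with an
invariant symmetric tensor $\Omega$, modules $M_1,\dots,M_\ell$ and a nonzero
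$\kappa\in\C$, they read
\[
\kappa\frac{\partial\psi}{\partial z_i}=\sum_{j\ne i}\frac{\Omega^{(ij)}}{z_i-z_j}\,\psi,
\qquad i=1,\dots,\ell,
\]
where $\psi$ takes values in $M_1\otimes\cdots\otimes M_\ell$. A solution is
\emph{singular} if its values are killed by all positive root vectors. For simple Lie
algebras, Schechtman and Varchenko \cite{SV} constructed singular solutions as
hypergeometric integrals (see also \cite{EFK}). The same equations make sense for Lie
superalgebras, and are then called super KZ equations.

Cao and Lam \cite{CaL} reduced the super case to the classical one. They consider
three Lie (super)algebras $\G\subset\DG\supset\SG$ of infinite rank, and functors $T$
and $\ov T$ from $\DG$-modules to $\G$-modules and $\SG$-modules. Their main theorem
\cite[Theorem 3.15]{CaL} gives linear isomorphisms between the spaces of singular
solutions with values in a tensor product $\w M$, in $T(\w M)$ and in $\ov T(\w M)$.
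To compare singular vectors they invoke super duality, the theorem of Cheng and Lam
\cite{CL} and of Cheng, Lam and Wang \cite{CLW} that $T$ and $\ov T$ are equivalences
of parabolic BGG categories. The sequels \cite{ChL1,CCL1} rest on super duality too.

Odd reflections (see \cite[Chapter 1]{CW}) are the standard way to change the Borel
subalgebra, and their effect on the highest weight of a polynomial module is known to
be governed by its Young diagram \cite[Theorem 2.55]{CW}. They enter the proof of super
duality in \cite[Lemma 3.2]{CL}, and they have been applied to the Gaudin model of
$\gl(m|n)$ in \cite{HMVY,ChL2}. The work closest to ours is \cite[Section 2.2]{CCL2}.
It concerns general linear Lie superalgebras and modules that are completely reducible
over a Levi subalgebra. For these it states that a product of odd root vectors
identifies the singular weight spaces of two Borel subalgebras, and it refers to the
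proof of \cite[Lemma 3.2]{CL}.

In this article, we observe that none of this structure theory is needed. The only
property of the modules that we use is that certain coordinates of their weights are
nonnegative integers. This alone makes each odd reflection a bijection on a whole
singular weight space, with an explicit inverse, in all types at once. We obtain the
theorem of Cao and Lam for a larger class of modules, together with a closed formula.
If $\la^+$ is the partition attached to the weight, the bijection from the singular
solutions for $\SG$ to those for $\G$ is
\begin{equation}\label{formula}
\psi\longmapsto\Big(\prod_{(i,j)\in\la^+}e_{i,\,j-\hf}\Big)\psi ,
\end{equation}
where the $e_{rs}$ are the matrix units of a subalgebra $\gl(\infty|\infty)$ of $\DG$.
Its inverse is the product of the $e_{j-\hf,\,i}$ in the reverse order, divided by the
product of the hook lengths of $\la^+$. As in \cite{CaL}, the theorem starts from
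$\DG$-modules. We do not reprove super duality itself.

Section \ref{sec:pre} fixes the setting and compares singular vectors
(Proposition \ref{prop:sing}). In Section \ref{sec:KZ} we add one lemma on Casimir
tensors and obtain the main result, Theorem \ref{thm:main}. What follows the theorem is
not needed for its proof: Subsection \ref{sec:finite} treats finite rank, and Section
\ref{sec:trig} treats the trigonometric equations.

\medskip
\noindent{\bf Notations.} The ground field is $\C$. We write $\N=\{1,2,\dots\}$,
$\Z_+=\N\cup\{0\}$, $\ov\N=\N-\hf$ and $\T=\N\cup\ov\N$. For $S\subseteq\T$ we put
$S(n)=\{r\in S\mid r\le n\}$. A partition is identified with its set of boxes $(i,j)$,
where $i$ is the row and $j$ the column.

\section{Preliminaries}\label{sec:pre}

In this section, we describe the algebras of \cite[Section 2]{CaL} in a notation that
covers all of them at once, and then compare singular vectors. We fix $m\in\Z_+$ and one
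of the types $\mf{a,b,b^\bullet,c,d}$, and put $\HH=\{-m,\dots,-1\}$.

\subsection{Lie superalgebras and central extensions}

Let $S\subseteq\T$. Consider the superspace with basis $v_r$ ($r\in\HH\cup S$), where
$v_r$ has parity $2r$ modulo $2$. In type $\mf a$, let $\mc G_S$ be its general linear
Lie superalgebra. In the other types, adjoin vectors $v_{\ov r}$ of the same parity as
$v_r$. In types $\mf b$ and $\mf b^\bullet$ adjoin also a vector $v_{\ov0}$, which is
even for $\mf b$ and odd for $\mf b^\bullet$. Take the bilinear form, supersymmetric
for $\mf{b,d}$ and skew-supersymmetric for $\mf{b^\bullet,c}$, with
$(v_r|v_{\ov r})=(v_{\ov0}|v_{\ov0})=1$ and with all other pairs of basis vectors
orthogonal. Then $\mc G_S$ is the Lie superalgebra preserving this form. Elements of
$\mc G_S$ are matrices with finitely many nonzero entries.

Let $E_{rs}$ be the elementary matrices and $J=-\sum_{r\in\T}E_{rr}$. Let
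$\G_S=\mc G_S\oplus\C K$ be the central extension with cocycle
$\Str([J,A]B)=\Str(J[A,B])$. The map $\iota(A)=A+\Str(JA)K$ is a homomorphism
$\mc G_S\to\G_S$. The algebras of \cite{CaL} are
\[
\DG=\G_\T,\qquad \G=\G_\N,\qquad \SG=\G_{\ov\N},
\]
and their finite rank versions are given by $S=\T(n)$, $\N(n)$ and $\ov\N(n)$.

The Cartan subalgebra $\mf h_S$ has basis $K$, $E_r$ ($r\in\HH\cup S$), where
$E_r=E_{rr}$ in type $\mf a$ and $E_r=E_{rr}-E_{\ov r\,\ov r}$ otherwise. A weight $\mu$
is a finite linear combination of the dual vectors $\Lambda_0$, $\ep_r$. We write
$\mu_r=\mu(E_r)$, and say that $\mu$ is \emph{supported on} $R\subseteq\T$ if $\mu_r=0$
for all $r\in\T\setminus R$. The set $\Phi_S^+$ of positive roots consists of the
$\ep_r-\ep_s$ with $r<s$, and of all roots of the form $-\ep_r-\ep_s$, $-2\ep_r$ or
$-\ep_r$.

For distinct $r,s\in S$, let $e_{rs}$ be the root vector of weight $\ep_r-\ep_s$ that
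sends $v_s$ to $v_r$, and let $e_{rr}=E_r$. These elements commute with $J$, so in
$\G_S$ they satisfy the relations of matrix units:
\begin{equation}\label{units}
[e_{pq},e_{rs}]=\delta_{qr}e_{ps}-(-1)^{(2p+2q)(2r+2s)}\delta_{ps}e_{rq}.
\end{equation}
Together with $\mf h_S$ they span a Levi subalgebra $\mf l_S$. Let $\mf u_S$ be the sum
of the positive root spaces outside $\mf l_S$, and let $\mf u_S^-$ be its opposite. The
list of positive roots shows that
\begin{equation}\label{u}
[\mf l_S,\mf u_S]\subseteq\mf u_S,\qquad\text{and}\qquad
\beta_r\le0\ \text{ for all roots $\beta$ of $\mf u_S$ and all $r\in S$}.
\end{equation}

\subsection{Categories of modules}

Let $\mc C_S$ be the category of $\Z_2$-graded $\G_S$-modules that are direct sums of
weight spaces, and all of whose weights $\mu$ satisfy $\mu_r\in\Z_+$ for $r\in S$. For
$M\in\mc C_S$, $r\in S$ and a root $\beta$, the definition gives
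\begin{equation}\label{vanish}
\mu_r=0\ \text{ and }\ \beta_r<0\quad\Longrightarrow\quad(\G_S)_\beta\,M_\mu=0 .
\end{equation}
For $R\subseteq S$, let $M^R\in\mc C_R$ be the sum of the $M_\mu$ with $\mu$ supported
on $R$. The category $\mc C_S$ is closed under tensor products, and nonnegativity gives
$(M\otimes N)^R=M^R\otimes N^R$. The functors of \cite{CaL} are $T(\w M)=\w M^{\N}$ and
$\ov T(\w M)=\w M^{\ov\N}$, for $\w M\in\mc C_\T$.

Let $P^+$ be the set of weights $\la=\la^\circ+\sum_{i\in\N}\la^+_i\ep_i$, where
$\la^+$ is a partition and $\la^\circ$ is a combination of $\Lambda_0$ and the $\ep_r$
with $r\in\HH$. (In type $\mf b^\bullet$ the coefficients of these $\ep_r$ are taken
to be integers.) Put
\[
\ov\la=\la^\circ+\sum_{(i,j)\in\la^+}\ep_{j-\hf},\qquad
\w\la=\la^\circ+\sum_{(i,j)\in\la^+}\ep_{\min\{i,\,j-\hf\}} .
\]
Thus $\ov\la$ records the conjugate of $\la^+$, and $\w\la$ records its modified
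Frobenius coordinates.

Write $L(\mf l_S,\mu)$ and $L_S(\mu)$ for the irreducible $\mf l_S$-module and
$\G_S$-module of highest weight $\mu$, and write $\Delta_S(\mu)$ for the parabolic
Verma module induced from $L(\mf l_S,\mu)$. As in \cite{CaL}, a vector of weight
$\gamma$ in these modules has parity $\sum_{r\in\ov\N}\gamma_r$, except in type
$\mf b^\bullet$, where it has parity $\sum_{r\in\HH\cup\N}\gamma_r$. The category
$\w{\mc O}$ of \cite{CaL} consists of $\DG$-modules that are direct sums of modules
$L(\mf l_\T,\w\la)$ with $\la\in P^+$, subject to finiteness conditions that we shall
not use. It is contained in $\mc C_\T$ (Lemma \ref{lem:O}).

\subsection{Singular vectors}

For $M\in\mc C_S$ and a total order $\prec$ on $S$, put
\[
M_\mu^\prec=\{v\in M_\mu\mid \mf u_Sv=0,\ \text{ and } e_{rs}v=0\text{ whenever }r\prec s\}.
\]
For the usual order this is the space $M_\mu^\sing$ of singular vectors of weight $\mu$.

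\begin{lem}\label{lem:trunc}
If $R$ is an initial segment of $(S,\prec)$ and $\mu$ is supported on $R$, then
$M_\mu^\prec=(M^R)_\mu^\prec$.
\end{lem}

\begin{proof}
Consider a root vector that occurs in the definition of the left side but not of the
right side. Its root has a negative coordinate in $S\setminus R$. This follows from
\eqref{u} if it lies in $\mf u_S$, and from the assumption on $R$ if it is some
$e_{rs}$. So it kills $M_\mu$ by \eqref{vanish}.
\end{proof}

\begin{lem}\label{lem:odd}
Let $r\prec s$ be adjacent in $(S,\prec)$, with $r-s\notin\Z$. Let $\prec'$ be obtained
from $\prec$ by interchanging $r$ and $s$.
\begin{itemize}
\item[(i)] If $h=\mu_r+\mu_s\ne0$, then
$e_{sr}:M_\mu^\prec\to M^{\prec'}_{\mu-\ep_r+\ep_s}$ is an isomorphism with inverse
$h^{-1}e_{rs}$.
\item[(ii)] If $\mu_r=\mu_s=0$, then $M_\mu^\prec=M_\mu^{\prec'}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $e=e_{rs}$, $f=e_{sr}$ and $\mu'=\mu-\ep_r+\ep_s$. Let $\mf m$ be spanned by
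$\mf u_S$ and the $e_{pq}$ for which $p$ precedes $q$ in both orders. Since $r$ and $s$
are adjacent, \eqref{units} and \eqref{u} show that $e$ and $f$ normalize $\mf m$.
Hence they preserve $N=\{v\in M\mid\mf mv=0\}$. By definition,
\[
M_\mu^\prec=N_\mu\cap\ker e,\qquad M_{\mu'}^{\prec'}=N_{\mu'}\cap\ker f .
\]
We have $e^2=f^2=0$, so $f$ maps the first space to the second and $e$ maps the second
to the first. Also $ef+fe=E_r+E_s$ acts by $h$ on both. Thus $ef=h$ on the first and
$fe=h$ on the second, which proves (i). In (ii), both $e$ and $f$ kill $M_\mu$ by
\eqref{vanish}, so both spaces equal $N_\mu$.
\end{proof}

Let $\la\in P^+$. For a box $b=(i,j)$ of $\la^+$, let $h_b$ be its hook length, and put
$y_b=e_{i,\,j-\hf}$ and $x_b=e_{j-\hf,\,i}$. List the boxes with $j\le i$ as
$b_1,\dots,b_p$ and those with $j>i$ as $b'_1,\dots,b'_q$. Define
\begin{equation}\label{XY}
\begin{aligned}
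Y_\la&=y_{b_p}\cdots y_{b_1},&\qquad
X_\la&=(h_{b_1}\cdots h_{b_p})^{-1}\,x_{b_1}\cdots x_{b_p},\\
\ov Y_\la&=x_{b'_q}\cdots x_{b'_1},&
\ov X_\la&=(h_{b'_1}\cdots h_{b'_q})^{-1}\,y_{b'_1}\cdots y_{b'_q}.
\end{aligned}
\end{equation}
The $y_b$ anticommute with each other, and so do the $x_b$. Reordering a list therefore
multiplies the two elements in its row of \eqref{XY} by the same sign.

\begin{prop}\label{prop:sing}
For $\w M\in\mc C_\T$ and $\la\in P^+$, the maps
\[
Y_\la:\w M^\sing_{\w\la}\longrightarrow T(\w M)^\sing_\la,\qquad
\ov Y_\la:\w M^\sing_{\w\la}\longrightarrow\ov T(\w M)^\sing_{\ov\la}
\]
are isomorphisms, with inverses $X_\la$ and $\ov X_\la$.
\end{prop}

\begin{proof}
Choose $n$ so that $\la^+$ fits in an $n\times n$ square, and put $M=\w M^{\T(n)}$. By
Lemma \ref{lem:trunc}, the three spaces are $M^\sing_{\w\la}$,
$(M^{\N(n)})^\sing_\la$ and $(M^{\ov\N(n)})^\sing_{\ov\la}$.

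Let $\prec$ be a total order on $\T(n)$ that induces the usual orders on $\N(n)$ and on
$\ov\N(n)$. Assign each box $(i,j)$ of $\la^+$ to whichever of $i$ and $j-\hf$ comes
first in $\prec$. Let $\mu$ be $\la^\circ$ plus one $\ep_r$ for each box assigned to
$r$, and put $Z(\prec)=M_\mu^\prec$. For the usual order, $Z(<)=M^\sing_{\w\la}$.

Suppose that $j-\hf$ immediately precedes $i$, and let $\prec'$ be obtained by
interchanging them. Only the box $b=(i,j)$ can change its assignment. In either order,
the boxes assigned to $i$ or to $j-\hf$ are those boxes of $\la^+$ that equal $b$, lie
to the right of $b$ in its row, or lie below $b$ in its column. If $b\notin\la^+$ there
are none, so $Z(\prec)=Z(\prec')$ by Lemma \ref{lem:odd}(ii). If $b\in\la^+$ there are
$h_b\ge1$ of them, so by Lemma \ref{lem:odd}(i)
\[
y_b:Z(\prec)\longrightarrow Z(\prec')\quad\text{is an isomorphism with inverse }h_b^{-1}x_b .
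\]

Now start from the usual order, and move $1,2,\dots,n$ in turn to the left past all
half-integers. This interchanges $i$ and $j-\hf$ exactly once for each pair $j\le i$.
The composite isomorphism is therefore $Y_\la$, with inverse $X_\la$, up to a common
sign. In the final order $\N(n)$ is an initial segment and $\mu=\la$, so the final space
is $(M^{\N(n)})^\sing_\la$ by Lemma \ref{lem:trunc}.

Moving the half-integers to the left instead interchanges the pairs with $j>i$, in the
opposite direction. This gives $\ov Y_\la$ and $\ov X_\la$ in the same way.
\end{proof}

The next fact goes back to Sergeev \cite{Se} and Berele and Regev \cite{BR}. It also
follows at once from the proposition.

\begin{lem}\label{lem:O}
The category $\mc C_\T$ contains $\w{\mc O}$, and it contains $\Delta_\T(\w\la)$ and
$L_\T(\w\la)$ for all $\la\in P^+$.
\end{lem}

\begin{proof}
Let $W$ be the span of the $v_r$ with $r\in\T$, so that the $e_{rs}$ span $\gl(W)$.
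Take the tensor product, over the columns of $\la^+$, of the vectors
$v_1\wedge\cdots\wedge v_k$, where $k$ is the length of the column. This is a nonzero
singular vector of weight $\la-\la^\circ$ in $T(W^{\otimes|\la^+|})$. By Proposition
\ref{prop:sing} in type $\mf a$ with $m=0$, the module $W^{\otimes|\la^+|}$ has a
nonzero singular vector of weight $\w\la-\la^\circ$. So $L(\mf l_\T,\w\la)$ is a
subquotient of $W^{\otimes|\la^+|}$ over $\gl(W)$, and its weights have coordinates in
$\Z_+$ on $\T$. By \eqref{u}, the same holds for
$\Delta_\T(\w\la)=U(\mf u_\T^-)\otimes L(\mf l_\T,\w\la)$ and for its quotients.
\end{proof}

\section{Super Knizhnik-Zamolodchikov equations}\label{sec:KZ}

In this section, we define the (super) KZ equations and prove the main theorem. We then
pass to finite rank.

\subsection{Casimir symmetric tensors}

Put $\langle A,B\rangle=\Str(AB)$ in type $\mf a$, and
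$\langle A,B\rangle=\hf\Str(AB)$ otherwise. For each positive root $\beta$, choose root
vectors $E_\beta$ and $E^\beta$ of weights $\beta$ and $-\beta$ with
$\langle E_\beta,E^\beta\rangle=1$. Let $\delta_r=1$ for $r\in\T$ and $\delta_r=0$ for
$r\in\HH$. Define
\begin{equation}\label{Omega}
\begin{aligned}
\Omega_S={}&\sum_{\beta\in\Phi_S^+}\big(E^\beta\otimes E_\beta+(-1)^{|E_\beta|}E_\beta\otimes E^\beta\big)\\
&+\sum_{r\in\HH\cup S}\big((-1)^{2r}E_r\otimes E_r-\delta_r(K\otimes E_r+E_r\otimes K)\big).
\end{aligned}
\end{equation}
For $S=\T,\N,\ov\N$ these are the tensors $\w\Omega,\Omega,\ov\Omega$ of \cite{CaL}.
The weight argument in the next lemma is the one used there.

\begin{lem}\label{lem:Omega}
For $M,N\in\mc C_S$, the tensor $\Omega_S$ is a well defined operator on $M\otimes N$.
It commutes with $\G_S$, and it agrees with $\Omega_R$ on $M^R\otimes N^R$ for every
$R\subseteq S$.
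\end{lem}

\begin{proof}
If $\beta\in\Phi_S^+\setminus\Phi_R^+$, then $\beta_r\ne0$ for some $r\in S\setminus R$.
By \eqref{vanish}, one of $E_\beta$ and $E^\beta$ kills both $M^R$ and $N^R$. So does
$E_r$ for $r\in S\setminus R$. Hence every term of $\Omega_S$ that is not a term of
$\Omega_R$ kills $M^R\otimes N^R$.

Each vector lies in $M^R\otimes N^R$ for all large finite $R$. So $\Omega_S$ is well
defined, and it suffices to check invariance for finite $S$. In that case, deleting the
terms with $K$ from \eqref{Omega} gives the invariant tensor $\mathring\Omega_S$ dual to
the nondegenerate form $\langle\cdot,\cdot\rangle$ on $\mc G_S$. The map $\iota$ fixes
root vectors and sends $E_r$ to $E_r-(-1)^{2r}\delta_rK$. Therefore
\begin{equation}\label{iota}
(\iota\otimes\iota)(\mathring\Omega_S)=\Omega_S+\sigma_S\,K\otimes K,\qquad
\sigma_S=\sum_{r\in S}(-1)^{2r},
\end{equation}
and $\Omega_S$ is invariant.
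\end{proof}

\subsection{KZ equations for modules over $\DG$, $\G$ and $\SG$}

Fix $\kappa\ne0$ and a nonempty open set $U$ of points $(z_1,\dots,z_\ell)\in\C^\ell$
with distinct coordinates. Let $M=M_1\otimes\cdots\otimes M_\ell$ with $M_i\in\mc C_S$.
Let $\Omega_S^{(ij)}$ denote $\Omega_S$ acting on the factors $i$ and $j$, with the
usual sign rule. The \emph{(super) KZ equations} for $\G_S$ are
\begin{equation}\label{KZ}
\kappa\frac{\partial\psi}{\partial z_i}=\mc H_S^i\,\psi,\qquad
\mc H_S^i=\sum_{j\ne i}\frac{\Omega_S^{(ij)}}{z_i-z_j},\qquad i=1,\dots,\ell .
\end{equation}
Here $\psi$ is a differentiable function from $U$ to some finite-dimensional subspace
of $M$. Let $\mc S(M_\mu)$ be the space of solutions with values in $M_\mu^\sing$.

\begin{thm}\label{thm:main}
Let $\w M=\w M_1\otimes\cdots\otimes\w M_\ell$, where the $\w M_i$ lie in $\w{\mc O}$
or, more generally, in $\mc C_\T$. For every $\la\in P^+$ there are linear isomorphisms
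\[
\begin{aligned}
\mc S(\w M_{\w\la})&\longrightarrow\mc S(T(\w M)_\la)\\
\psi&\longmapsto Y_\la\psi
\end{aligned}
\qquad\text{and}\qquad
\begin{aligned}
\mc S(\w M_{\w\la})&\longrightarrow\mc S(\ov T(\w M)_{\ov\la})\\
\psi&\longmapsto\ov Y_\la\psi ,
\end{aligned}
\]
whose inverses are given by $X_\la$ and $\ov X_\la$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:Omega}, the four elements \eqref{XY} commute with the equations
\eqref{KZ} for $\DG$. By the same lemma, these equations restrict to the equations for
$\G$ on $T(\w M)$, and to those for $\SG$ on $\ov T(\w M)$. So the mutually inverse maps
of Proposition \ref{prop:sing}, applied to the values of $\psi$, take solutions to
solutions.
\end{proof}

The composite $Y_\la\ov X_\la$ is a nonzero multiple of the map \eqref{formula}, and
$\ov Y_\la X_\la$ is its inverse.

\begin{rem}
In \cite[Lemma 3.13]{CaL} the operators are specified by a property rather than by a
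formula. Theorem \ref{thm:main} covers every such choice. Let $Y',X'\in U(\mf l_\T)$
have weights $\la-\w\la$ and $\w\la-\la$, and suppose that $X'Y'$ fixes the highest
weight vector of $L_\T(\w\la)$. Let $v\in\w M^\sing_{\w\la}$. The vector $Y_\la v$
generates the same submodule as $v$. By Lemma \ref{lem:trunc}, it is singular for the
order that lists $\N$ before $\ov\N$. The PBW theorem now gives $Y'v\in\C Y_\la v$ and
$X'Y_\la v\in\C v$. A linear map preserving every line is a scalar, so $Y'=aY_\la$ and
$X'=a'X_\la$ on the singular weight spaces. Applying this to $\w M\oplus L_\T(\w\la)$
shows that $aa'=1$. The same argument applies to $\ov Y_\la$ and $\ov X_\la$.
\end{rem}

\subsection{KZ equations in finite rank}\label{sec:finite}

The following lemma is known from \cite{CL,CLW}. We give a direct proof, so that the
finite rank statement is also independent of super duality.

\begin{lem}\label{lem:Verma}
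Let $\la\in P^+$ and $k\le\infty$. Let $(R,\mu)$ be $(\N(k),\la)$ or
$(\ov\N(k),\ov\la)$, and assume that $\mu$ is supported on $R$. Then
$L_\T(\w\la)^R\cong L_R(\mu)$ and $\Delta_\T(\w\la)^R\cong\Delta_R(\mu)$.
\end{lem}

\begin{proof}
Grade $\DG$ and $V=L_\T(\w\la)$ by the sum of the coordinates of the weight on
$\T\setminus R$. Then $V^R$ is the part of $V$ of degree $0$, and it is killed by
$\DG_{<0}$. The subalgebra $\DG_0$ is spanned by $\G_R$ and the $e_{rs}$ with
$r,s\notin R$, and these $e_{rs}$ also kill $V^R$. Let $N$ be a nonzero
$\G_R$-submodule of $V^R$. By the PBW theorem $V=U(\DG)N=U(\DG_{>0})N$, and taking
degree $0$ gives $V^R=N$. Moreover, $V^R$ has a nonzero singular vector of weight $\mu$
by Proposition \ref{prop:sing} and Lemma \ref{lem:trunc}. Hence $V^R\cong L_R(\mu)$.

In type $\mf a$ with $m=0$, this gives $L(\mf l_\T,\w\la)^R\cong L(\mf l_R,\mu)$. By
\eqref{u} and the PBW theorem,
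$\Delta_\T(\w\la)^R=U(\mf u_R^-)\otimes L(\mf l_\T,\w\la)^R$, and $\mf u_R$ kills the
second factor. This module is $\Delta_R(\mu)$.
\end{proof}

\begin{cor}\label{cor:finite}
Let $\la^1,\dots,\la^\ell,\mu\in P^+$, and suppose that each of their partitions has at
most $k$ rows and at most $n$ columns. For each $i$, let $(V_i,\ov V_i)$ be
\[
\big(\Delta_{\N(k)}(\la^i),\,\Delta_{\ov\N(n)}(\ov{\la^i})\big)\qquad\text{or}\qquad
\big(L_{\N(k)}(\la^i),\,L_{\ov\N(n)}(\ov{\la^i})\big).
\]
Put $V=\bigotimes_iV_i$ and $\ov V=\bigotimes_i\ov V_i$. Then
$\mc S(\ov V_{\ov\mu})\cong\mc S(V_\mu)$.
\end{cor}

\begin{proof}
Take $\w M_i=\Delta_\T(\w{\la^i})$ or $L_\T(\w{\la^i})$ accordingly. Then
$V\cong\w M^{\N(k)}$ and $\ov V\cong\w M^{\ov\N(n)}$ by Lemma \ref{lem:Verma}. Lemmas
\ref{lem:trunc} and \ref{lem:Omega} identify $\mc S(V_\mu)$ with $\mc S(T(\w M)_\mu)$,
and $\mc S(\ov V_{\ov\mu})$ with $\mc S(\ov T(\w M)_{\ov\mu})$. Now apply Theorem
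\ref{thm:main}.
\end{proof}

\begin{rem}
No negative root lowers the sum of the coordinates on $\T$. So if $\ov\mu$ is a weight
of $\ov V$, then $|\mu^+|\ge\sum_i|(\la^i)^+|$, and every $k\ge|\mu^+|$ is allowed.
This is \cite[Corollary 3.17]{CaL}.

The central extension is removed as in \cite[Proposition 3.18]{CaL}. Let $S$ be finite,
let $U$ be simply connected, and let $K$ act on $M_i$ by $d_i$. By \eqref{iota},
multiplication by $\prod_{i<j}(z_i-z_j)^{\sigma_Sd_id_j/\kappa}$ carries the solutions
for $\G_S$ bijectively onto those for $\mc G_S$.
\end{rem}

\section{Trigonometric super KZ equations}\label{sec:trig}

In this section, we show that the operators \eqref{XY} also match the singular
solutions of the trigonometric equations of \cite[Section 4]{CaL}.

Let $\Omega_{S,0}$ be one half of the second sum in \eqref{Omega}, and put
\[
\Omega_{S,-}=\Omega_{S,0}+\sum_{\beta\in\Phi_S^+}E^\beta\otimes E_\beta,\qquad
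\Omega_{S,+}=\Omega_S-\Omega_{S,-}.
\]
Let $(\gamma,\nu)$ be the scalar by which $2\Omega_{S,0}$ acts on a tensor product of
vectors of weights $\gamma$ and $\nu$. Let ${\bf h}_\mu$ act on vectors of weight
$\gamma$ by $(\mu,\gamma)$. Let ${\bf r}$ be $-1$, $-m-\hf$, $-m-\hf$, $-m-1$, $-m$ in
types $\mf{a,b,b^\bullet,c,d}$, respectively, and define
\begin{align*}
\varrho_S&=\sum_{r\in\HH}({\bf r}-r)E_r
+\sum_{s\in S}\Big({\bf r}+1+\sum_{t\in\T\setminus S,\ t<s}(-1)^{2t}\Big)E_s,\\
{\bf c}_S&=2\sum_{\beta\in\Phi_S^+}E^\beta E_\beta
+\sum_{r\in\HH\cup S}\big((-1)^{2r}E_r^2-2\delta_rKE_r\big)+2\varrho_S .
\end{align*}
For the sets $S$ used in \cite{CaL}, these agree with the operators defined there. By
\eqref{vanish}, only finitely many terms act nontrivially on any given vector.

For $M=M_1\otimes\cdots\otimes M_\ell$ with $M_i\in\mc C_S$, let $\mathscr S(M_\mu)$ be
the space of solutions, with values in $M_\mu^\sing$, of the \emph{trigonometric
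(super) KZ equations}
\begin{equation}\label{TKZ}
\kappa z_i\frac{\partial\psi}{\partial z_i}=
\Big(\sum_{j\ne i}\frac{z_i\Omega_{S,+}^{(ij)}+z_j\Omega_{S,-}^{(ij)}}{z_i-z_j}
+\big(\tfrac12{\bf h}_\mu+\varrho_S\big)^{(i)}\Big)\psi,\qquad i=1,\dots,\ell .
\end{equation}

\begin{lem}\label{lem:c}
For $M\in\mc C_\T$, the operator ${\bf c}_\T$ agrees with ${\bf c}_R$ on $M^R$ for every
$R\subseteq\T$, and it commutes with all $e_{rs}$.
\end{lem}

\begin{proof}
Let $v\in M^R$ have weight $\gamma$. By \eqref{vanish}, a positive root
$\beta\notin\Phi_R^+$ with $E_\beta v\ne0$ has the form $\ep_t-\ep_s$, where
$t\in\T\setminus R$, $s\in R$ and $t<s$. For every root of this form $e_{st}v=0$, so
\[
E^\beta E_\beta v=(-1)^{2t}e_{st}e_{ts}v=(-1)^{2t}[e_{st},e_{ts}]v=(-1)^{2t}\gamma_sv .
\]
These terms add up to $(\varrho_R-\varrho_\T)v$, which proves the first claim.

It now suffices to show that ${\bf c}_R$ commutes with $\mf l_R$ for $R=\T(n)$. The sum
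of the $E^\beta E_\beta$ over the roots of $\mf u_R$ does so, because $\mf u_R$ and
$\mf u_R^-$ are dual $\mf l_R$-modules. Put $I=\sum_{s\in R}E_s$. By \eqref{units},
\[
2\sum_{t<s}(-1)^{2t}e_{st}e_{ts}+\sum_s(-1)^{2s}E_s^2=\sum_{s,t}(-1)^{2t}e_{st}e_{ts}-I,
\]
where $s$ and $t$ run over $R$. The sum on the right is the Casimir element of
$\gl(n|n)$, so this expression commutes with $\mf l_R$. The remaining terms of
${\bf c}_R$ form a polynomial in $I$, $K$ and the $E_r$ with $r\in\HH$, all of which are
central in $\mf l_R$.
\end{proof}

\begin{thm}\label{thm:trig}
Theorem \ref{thm:main} and Corollary \ref{cor:finite} remain true with $\mathscr S$ in
place of $\mc S$.
\end{thm}

\begin{proof}
We first rewrite \eqref{TKZ}, following \cite[Section 3.8]{EFK} and
\cite[Lemma 4.2]{CaL}. The fraction in \eqref{TKZ} equals
$z_i\Omega_S^{(ij)}/(z_i-z_j)-\Omega_{S,-}^{(ij)}$. Let $v\in M_\mu^\sing$, and let
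$v_\gamma$ be the component of $v$ whose $i$-th factor has weight $\gamma$. Since
$\sum_{j\ne i}E_\beta^{(j)}v=-E_\beta^{(i)}v$, we have
\[
-\sum_{j\ne i}\Omega_{S,-}^{(ij)}v
=\sum_{\beta\in\Phi_S^+}(E^\beta E_\beta)^{(i)}v+\hf\sum_\gamma(\gamma,\gamma-\mu)v_\gamma
=\big(\tfrac12{\bf c}_S-\varrho_S-\tfrac12{\bf h}_\mu\big)^{(i)}v .
\]
So for functions with values in $M_\mu^\sing$, the equations \eqref{TKZ} become
\[
\kappa z_i\frac{\partial\psi}{\partial z_i}=\big(z_i\mc H_S^i+\tfrac12{\bf c}_S^{(i)}\big)\psi .
\]
By Lemmas \ref{lem:Omega} and \ref{lem:c}, this system for $S=\T$ commutes with the
elements \eqref{XY}, and it restricts on $\w M^R$ to the system for $S=R$. These are the
only properties of \eqref{KZ} used in the proofs of Theorem \ref{thm:main} and Corollary
\ref{cor:finite}.
\end{proof}

\begin{rem}
The statement of \cite[Theorem 4.3]{CaL} has ${\bf h}_\la+\varrho$, whereas its proof
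uses $\hf{\bf h}_\la+\varrho$, as we do. The factor $\hf$ is necessary. Take type
$\mf a$ with $m=0$ and $\ell=1$, let $\w M$ be the natural module, and let $\la=\ep_1$.
Without the factor, the equations for $\DG$ and $\G$ would be $\kappa z\psi'=-\psi$ and
$\kappa z\psi'=0$, and no constant operator matches their solutions.
\end{rem}

\end{document}
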